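\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,skak,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bish}{{\rm(\symbishop)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Chains of functions and chains in Cantor cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kania and Smith proved that if a class of compact spaces is stable under closed subspaces and Hausdorff quotients, and its linearly ordered members are metrizable, then all of its members have the Bishop property {\bish}. We give a short, self-contained proof of this theorem. A chain of functions defines a map into a cube, and the argument uses only those vertices of the cube that lie in the range of this map. We also describe the compact spaces whose closed subspaces all have {\bish}.
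\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this note is to simplify the proof of the main theorem of Kania and Smith \cite{ks} about the \emph{Bishop property} {\bish}. This chain condition was introduced by Hart, Kania and Kochanek \cite{hkk}, who were led to it by Pe\l czy\'nski's description of the weakly compact operators on $C(K)$-spaces.\medskip

All compact spaces below are Hausdorff, and $C(K)$ is the space of real or complex continuous functions on a compact space $K$, with the supremum norm. For $f,g\in C(K)$, the relation $f\prec g$ means that $f\neq g$ and that $g$ agrees with $f$ on the support of $f$. In particular,
\begin{equation}\label{agree}
f\prec g\ \text{ and }\ f(t)\neq0\quad\Longrightarrow\quad g(t)=f(t).
\end{equation}
A \emph{$\prec$-chain} is a subset of $C(K)$ that is linearly ordered by $\prec$. It is a \emph{$1$-$\prec$-chain} if, in addition, $\|f-g\|\geqslant1$ for any two of its distinct elements $f$ and $g$.

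\begin{defn}[\cite{hkk}]
A compact space $K$ has {\bish} if every bounded uncountable $\prec$-chain $F\subseteq C(K)$ satisfies $\inf\{\|f-g\|: f,g\in F,\ f\prec g\}=0$.
\end{defn}

If this infimum equals $\delta>0$, then $\delta^{-1}F$ is a $1$-$\prec$-chain. To establish {\bish}, it is therefore enough to show that all $1$-$\prec$-chains in $C(K)$ are countable.\medskip

Metrizable compact spaces have {\bish}, as do the one-point compactifications of discrete spaces and of ladder system spaces, whereas the double arrow space and $\beta\N$ do not \cite{hkk,ks}. The case of Eberlein compact spaces was left open in \cite[Question 3.9]{hkk}. Kania and Smith settled it by means of the following theorem, which they applied to the Gruenhage compact spaces and to the compact spaces $K$ for which $C(K)$ is Lindel\"of in the pointwise topology. The latter class includes all Corson, and hence all Eberlein, compact spaces.

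\begin{thm}[{Kania--Smith \cite{ks}}]\label{main}
Let $\mathscr D$ be a class of compact spaces which contains all closed subspaces and all Hausdorff quotients of its members. If every linearly ordered space in $\mathscr D$ is metrizable, then every $K\in\mathscr D$ has {\bish}.
\end{thm}

The only earlier proof known to us is the one in \cite[Section 2]{ks}. It attaches a set $W_I\subseteq K$ to each initial segment $I$ of a $1$-$\prec$-chain, and assembles from these sets a map into the ordered space of all initial segments. Most of the work goes into \cite[Proposition 2.1]{ks}. There, a finite intersection argument shows that the $W_I$ are non-empty, with at most two exceptions, and an argument in three cases shows that certain infinite unions of the $W_I$ are compact. These facts give the compactness of the domain of the map, its continuity and its range. The proof ends by counting the jumps in the space of initial segments.\medskip

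The idea of passing to an ordered space of segments of the chain is due to Kania and Smith, and our space $L$ below is, up to reversing the order, the range of their map. The simplification lies in how $L$ is obtained and used. We first map the \emph{whole} of $K$ into a cube, and only then pass to a closed subspace, by intersecting with the set of vertices. Continuity and compactness are then automatic. Moreover, we do not determine which segments occur, because a point at which $f-g$ attains its norm already distinguishes $f$ from $g$ in $L$. Thus the analysis of the sets $W_I$ is not needed at all, and no result of \cite{ks} or \cite{hkk} is used in the proof.\medskip

The link between chains of clopen sets and linear orders is classical, and goes back to the Boolean algebras with an ordered basis of Mostowski and Tarski \cite{mt}. For chains of clopen sets of type $\omega_1$, see also \cite[Section 4]{rs}.\medskip

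The proof of Theorem \ref{main} occupies Section \ref{proof}. Section \ref{further} contains a by-product of the proof and shows that both stability assumptions are needed.

\section{The proof of Theorem \ref{main}}\label{proof}

Cubes carry the product topology and the coordinatewise partial order. We begin with a folklore fact.

\begin{lem}\label{order}
If a compact set $L\subseteq\{0,1\}^\Gamma$ is linearly ordered by the coordinatewise order, then its topology is the order topology.
\end{lem}

\begin{proof}
For $a\in L$, the sets $\{x\in L:x\leqslant a\}$ and $\{x\in L:x\geqslant a\}$ are closed in the product topology, and their complements generate the order topology. So the identity map from the compact space $L$ onto $L$ with its (Hausdorff) order topology is continuous, and hence is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K\in\mathscr D$ and let $F\subseteq C(K)$ be a $1$-$\prec$-chain with at least two elements. Define a continuous map $\Phi\colon K\to[0,1]^F$ and a compact set $L$ by
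\[
\Phi(t)\;=\;\big(\min\{|f(t)|,1\}\big)_{f\in F},
\qquad
L\;=\;\Phi(K)\cap\{0,1\}^F.
\]
As $L$ is a closed subspace of the Hausdorff quotient $\Phi(K)$ of $K$, it belongs to $\mathscr D$. By \eqref{agree}, each point of $L$ is a non-decreasing function from $F$ to $\{0,1\}$, that is, the indicator function of a final segment of $F$. Any two final segments of a chain are comparable under inclusion, so $L$ is a linearly ordered space by Lemma \ref{order}. Hence $L$ is metrizable. It follows that $L$ has only countably many clopen subsets, since by compactness each is a finite union of members of a fixed countable base.\medskip

It remains to see that the clopen sets $U_f=\{x\in L:x_f=1\}$, $f\in F$, are distinct. Given $f\prec g$ in $F$, use the compactness of $K$ to choose $t\in K$ with $|f(t)-g(t)|\geqslant1$. By \eqref{agree}, $f(t)=0$, and so $|g(t)|\geqslant1$. If $h\in F\setminus\{g\}$ and $h(t)\neq0$, then $h(t)=g(t)$ by \eqref{agree}, whether $h\prec g$ or $g\prec h$. Thus every coordinate of $\Phi(t)$ is $0$ or $1$, and $\Phi(t)\in U_g\setminus U_f$. Therefore $F$ is countable.
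\end{proof}

\section{Further observations}\label{further}

The property {\bish} does not pass to closed subspaces \cite[Section 4]{ks}. Since the space $L$ above is zero-dimensional, the proof gives an exact description of the hereditary version of the property.

\begin{cor}\label{hereditary}
For a compact space $K$, the following are equivalent.
\begin{enumerate}
\item Every closed subspace of $K$ has {\bish}.
\item No closed subspace of $K$ has an uncountable chain of relatively clopen sets.
\item Every zero-dimensional linearly ordered space that is a continuous image of a closed subspace of $K$ is metrizable.
\end{enumerate}
\end{cor}

\begin{proof}
(1)$\Rightarrow$(2). The indicator functions of a chain of clopen sets form a bounded $1$-$\prec$-chain.\smallskip

(2)$\Rightarrow$(3). Let $X$ be such an image. The clopen initial segments of $X$ form a chain, which is countable because the chain of their preimages is. These segments separate the points of $X$. Indeed, given $a<b$, take a clopen set $V$ containing $a$ but not $b$, and put $c=\max(V\cap[a,b])$. Then the closed segment
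\[
\{x\in X:x\leqslant c\}\;=\;\{x\in X:x<c\}\cup\{x\in V:x<b\}
\]
is open, and it contains $a$ but not $b$. Hence the compact space $X$ embeds in $\{0,1\}^{\N}$.\smallskip

(3)$\Rightarrow$(1). Let $M\subseteq K$ be closed and let $F\subseteq C(M)$ be a $1$-$\prec$-chain. Define $\Phi$ and $L$ as in Section \ref{proof}, with $M$ in place of $K$. The zero-dimensional linearly ordered space $L$ is a continuous image of the closed set $\Phi^{-1}(L)$, so it is metrizable. Its clopen subsets $U_f$, $f\in F$, are distinct, so $F$ is countable.
\end{proof}

Our proof takes one quotient and one closed subspace. Neither step can be avoided.

\begin{example}
Theorem \ref{main} becomes false if either of the two stability assumptions on $\mathscr D$ is omitted.
\end{example}

\begin{proof}
The class of compact spaces that embed in $\beta\N$ is stable under closed subspaces. Its linearly ordered members are finite, because an infinite compact linearly ordered space contains a strictly monotone convergent sequence, while every convergent sequence in $\beta\N$ is eventually constant. However, $\beta\N$ fails {\bish} \cite[Section 1]{ks}.

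The class of separable connected compact spaces is stable under Hausdorff quotients. Its linearly ordered members are metrizable, because the open rays with end-points in a countable dense set form a subbase. However, this class contains $\beta\R$, which fails {\bish} \cite[Corollary 3.2]{ks}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{hkk}
K.~P.~Hart, T.~Kania and T.~Kochanek,
\emph{A chain condition for operators from $C(K)$-spaces},
Q. J. Math. \textbf{65} (2014), 703--715; arXiv:1211.2770.

\bibitem{ks}
T.~Kania and R.~J.~Smith,
\emph{Chains of functions in $C(K)$-spaces},
J. Aust. Math. Soc. \textbf{99} (2015), 350--363; arXiv:1310.4035. Numbering follows the arXiv version.

\bibitem{mt}
A.~Mostowski and A.~Tarski,
\emph{Boolesche Ringe mit geordneter Basis},
Fund. Math. \textbf{32} (1939), 69--86.

\bibitem{rs}
T.~Russo and J.~Somaglia,
\emph{Banach spaces of continuous functions without norming Markushevich bases},
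arXiv:2305.11737 (2023).

\end{thebibliography}

\end{document}
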